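# Exact communication range of a frequency-bin entanglement-based quantum key distribution network with calibrated detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

The range of entanglement-based quantum key distribution (QKD) is set by detector dark counts. A recent frequency-bin network was estimated to reach 295 km with qubits, and less with qutrits. Two-way post-processing extends this range, but its optimal error threshold is now known when dark counts are attributed to the eavesdropper.

We determine the range when the dark counts are calibrated and the source remains untrusted. Consider arm transmittances $\eta_A,\eta_B$ and threshold detectors with dark count probabilities $D_A,D_B$. For an ideal Poissonian pair source with adjustable pump power, the frequency records yield a secret key if and only if $4\eta_A\eta_B>(1-\eta_A)(1-\eta_B)D_AD_B$, in every dimension. The protocol that reaches this limit keeps double clicks and is secure against general attacks with arbitrary photon numbers.

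With the parameters of that network the limit is about 485 km. This is 111 km beyond the optimal two-way range and 90 km beyond the entanglement limit of the usual analysis. With sufficient photon-number resolution, any finite loss can be tolerated. These results are asymptotic, and the rates we certify near the limit are far too small for practical use.

## I. Introduction

In the BBM92 protocol [1], users obtain a key from a photon pair source that they need not trust. Crisan *et al.* [2] implemented it on the frequency comb of a silicon microresonator, with 21 channels carrying qubits or qutrits. They estimate a maximal attenuation of 59 dB (295 km) for qubits and find that the range decreases with the dimension $d$. At long distance, dark counts push the Quantum Bit Error Rate (QBER) above the one-way threshold, which is 11% for $d=2$ and 15.9% for $d=3$ [3].

Two-way advantage distillation [4] tolerates more noise. For depolarized qudits it works up to a QBER of $(d-1)/(d+\varphi)$, with $\varphi=(1+\sqrt5)/2$ [5,6]. This threshold was recently proved optimal over all classical post-processing of the sifted data, for qubits [7,9] and in every dimension [8]. At a QBER of $(d-1)/(d+1)$ the effective state becomes separable and no key exists [10]. Distance limits have been derived from this entanglement condition [11].

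All these limits attribute the dark counts to the eavesdropper, Eve. Boileau, Batuwantudawe and Laflamme [12] showed that calibrating them helps in prepare-and-measure QKD, where an ideal trusted single-photon source then has no distance limit. That argument does not carry over to BBM92. Both users have dark counts, and whenever a photon coincides with a dark count, Eve may hold its lost partner. Such events expose Alice's outcome in some rounds and Bob's in others.

In this work we find the exact range of BBM92 with calibrated threshold detectors. We give a protocol that uses only the measurement settings of Ref. [2], together with a matching attack.

The protocol combines a filter on click patterns with the swapped repetition code of Gohari, Günlü and Kramer [13]. The filter acts as a form of noisy preprocessing [16]. The converse compares Eve with an auxiliary variable that makes the users independent, as in Refs. [14,15]. Certifying this comparison with an estimator follows Refs. [7,8]. Our contributions are the double-click filter, its security proof for an untrusted source, and an estimator that matches it exactly.

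## II. BBM92 protocol with calibrated detectors

A round is one time window. In honest operation the source emits a Poisson number of independent, maximally entangled pairs, with mean $\nu$ per frequency bin. Poisson statistics are the usual model for continuous pumping [17]. For each bin, let $T$, $a$ and $b$ be the mean numbers of pairs that deliver both photons, Alice's photon only, and Bob's photon only:

$$
T=\nu\eta_A\eta_B,\qquad a=\nu\eta_A(1-\eta_B),\qquad b=\nu\eta_B(1-\eta_A). \tag{1}
$$

The transmittances $0<\eta_A,\eta_B<1$ include insertion losses and detector efficiency. The security proof does not assume Eq. (1). Eve controls the source and these losses, and may send any state over all rounds.

The protocol uses two bins of the channel, labelled 0 and 1. The programmable filter blocks the others. Each user has three settings.

- In the $\mathbb Z$ setting, each bin goes to its own detector.
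- In the settings $\mathbb X_\pm$, the filter and modulator send the mode $(|0\rangle\pm|1\rangle)/\sqrt2$ to one detector, with a known extra transmission $0<\kappa<1$. In Ref. [2], $\kappa\approx1/2$.

The receivers are memoryless and act identically on all temporal modes within a bin.

A detector receiving $n$ photons records $c=\min(n+\xi,m)$. Here $\xi$ is the number of dark counts and $m$ is the resolution, with $m=1$ for a threshold detector. **The calibration assumption** is that the variables $\xi$ are independent of each other and of the light, are hidden from Eve, and have a known law. This law is the same for both detectors of a user, with $P(\xi=0)>0$ and $P(\xi\ge m)>0$. We define

$$
D=P(\xi\ge1),\qquad L=\frac{P(\xi\ge m-1)}{P(\xi\ge m)}, \tag{2}
$$

so that $L=1/D$ for a threshold detector.

The protocol has four steps.

1. **Measurement and test.** The users choose their settings at random and announce them after all rounds. In each round, a public coin decides whether both users exchange the labels 0 and 1. They disclose all $\mathbb X\mathbb X$ rounds and a random half of the $\mathbb Z\mathbb Z$ rounds. They abort unless the observed frequencies are within a small tolerance of the nominal ones.

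2. **Filter.** In each remaining $\mathbb Z\mathbb Z$ round, Alice turns her record $(c_0,c_1)$ into the bit $i$ with probability
$$
\min\{\tfrac12,\tfrac1\lambda\}\;\mathbf 1[c_i=m]\,\big(\mathbf 1[c_{1-i}=m]+\lambda\,\mathbf 1[c_{1-i}=0]\big), \tag{3}
$$
and otherwise marks the round as failed. Thus a double click can give either bit with equal probability, and a single click has relative weight $\lambda>0$. Bob does the same with his own $\lambda$.

3. **Advantage distillation.** The rounds are publicly permuted and cut into blocks of length $2\ell$. A user sets the block bit to 0 on seeing $0^\ell1^\ell$, sets it to 1 on seeing $1^\ell0^\ell$, and rejects the block otherwise. Only acceptance is announced.

4. **Key extraction.** The blocks accepted by both users undergo error correction, verification and privacy amplification.

Let $\mathbf n=(n_0,n_1)$ be Alice's photon numbers, capped at $m$, and write $\mathbf e_0=(1,0)$ and $\mathbf e_1=(0,1)$. Primes refer to Bob. The detector response is triangular and invertible, so the test determines the distribution $\pi(\mathbf n,\mathbf n')$ before dark counts. It also determines the probability $P_{\sigma\sigma'}$ that both detectors receive light in the settings $\mathbb X_\sigma\mathbb X_{\sigma'}$. From these we form

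$$
\begin{aligned}
C_{\mathbb Z}&=\sum_{\mathbf n,\mathbf n'\ne\mathbf 0}\pi(\mathbf n,\mathbf n'), & M_{\mathbb Z}&=\pi(\mathbf e_0,\mathbf e_1)+\pi(\mathbf e_1,\mathbf e_0),\\
C_{\mathbb X}&=\kappa^{-2}\sum_{\sigma,\sigma'}P_{\sigma\sigma'}, & M_{\mathbb X}&=\kappa^{-2}(P_{+-}+P_{-+}),
\end{aligned}
$$

$$
\bar g=\pi(\mathbf e_0,\mathbf e_0)+\pi(\mathbf e_1,\mathbf e_1),\qquad
\Gamma=C_{\mathbb Z}-\frac{C_{\mathbb X}-C_{\mathbb Z}}{1-\kappa}-M_{\mathbb Z}-2M_{\mathbb X}. \tag{4}
$$

The quantity $\Gamma$ is a lower bound on the coherence of the delivered pairs (Methods A).

The filter enters through the ratios $h_i(\mathbf n)=P(i|\mathbf n)/P(i|\mathbf 0)$. Equation (3) gives

$$
h_i(\mathbf e_i)=L,\qquad h_i(\mathbf e_{1-i})=\theta L,\qquad
\theta=\frac{P(\xi\ge m)}{P(\xi\ge m)+\lambda P(\xi=0)}. \tag{5}
$$

Any $\theta\in(0,1)$ can be obtained by choosing $\lambda$. Put $w_+=L_AL_B$ and $w_-=\theta_A\theta_BL_AL_B$, and let $S=w_++w_-$, $\Delta=w_+-w_-$ and $G=\sqrt{w_+w_-}$. Finally, define

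$$
p_{ij}=\sum_{\mathbf n,\mathbf n'}\pi\,h_i h'_j,\qquad \mathcal B=\sqrt{p_{01}p_{10}}, \tag{6}
$$

$$
\mathcal A=\sum_{\mathbf n,\mathbf n'}\pi\sqrt{h_0h_1h'_0h'_1}-\bar g\,G\Big(1-\frac{2G}{S}\Big)+\frac{\Gamma^2\Delta^2}{2\bar gS}. \tag{7}
$$

As the block grows, $\mathcal B$ controls the decay of Bob's errors and $\mathcal A$ bounds the decay of Eve's uncertainty.

**Key criterion.** *If the nominal statistics satisfy $\Gamma>0$ and $\mathcal A>\mathcal B$, then for some finite $\ell$ the protocol has a positive asymptotic Secure Key Rate (SKR) against general attacks.*

The proof is given in Methods A–C.

## III. QKD link optimization

We now optimize the pump power and the filter.

**Theorem 1.** *Let $T,a,b>0$ be proportional to $\nu$. If*

$$
4T^2L_AL_B>ab, \tag{8}
$$

*then for all sufficiently small $\nu>0$ the protocol, with suitable filters and block length, has a positive SKR against general attacks.*

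*Proof.* Events with two or more pairs have probability $O(\nu^2)$. Up to such terms, $\pi(\mathbf e_l,\mathbf 0)=a$, $\pi(\mathbf 0,\mathbf e_l)=b$, $\pi(\mathbf e_l,\mathbf e_l)=T$ and $\Gamma=\bar g=2T$. Using $S^2=\Delta^2+4G^2$, we obtain

$$
\begin{aligned}
\mathcal A&=\pi(\mathbf 0,\mathbf 0)+2aL_A\sqrt{\theta_A}+2bL_B\sqrt{\theta_B}+TL_AL_B(1+\theta_A\theta_B)+O(\nu^2),\\
\mathcal B&=\pi(\mathbf 0,\mathbf 0)+aL_A(1+\theta_A)+bL_B(1+\theta_B)+TL_AL_B(\theta_A+\theta_B)+O(\nu^2).
\end{aligned}
$$

Set $x=1-\sqrt{\theta_A}$ and $x'=1-\sqrt{\theta_B}$. Choose their ratio so that $aL_Ax^2=bL_Bx'^2$, a condition that does not depend on $\nu$. Then

$$
\mathcal A-\mathcal B=xx'\Big[TL_AL_B(2-x)(2-x')-2\sqrt{abL_AL_B}\Big]+O(\nu^2). \tag{9}
$$

By Eq. (8), the bracket is a positive multiple of $\nu$ once $x$ and $x'$ are small enough. Fix such values. The key criterion then holds for small $\nu$. ∎

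For threshold detectors, the usual choice of keeping only single clicks corresponds to $\theta\to0$. On a symmetric link, Eq. (9) then requires $\eta\gtrsim2D$. The optimum is at the other extreme, $\theta\to1$, and requires only $\eta\gtrsim D/2$. Most retained events are then double clicks, and a photon changes the odds of the bit only slightly.

No other processing of the frequency records does better.

**Theorem 2.** *Consider a Poissonian source of any dimension $d$ and threshold detectors, at any pump power for which each detector fires with probability at most $1/2$. Suppose that*

$$
4T^2\le ab\,D_AD_B. \tag{10}
$$

*Then an attack that reproduces the honest state leaves no key in the $\mathbb Z\mathbb Z$ rounds, the records of all other rounds being disclosed. This holds for every protocol using the complete click patterns, local randomness and unlimited two-way public communication.*

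The proof is given in Methods D. Inserting Eq. (1) in both theorems gives the exact range condition for threshold detectors:

$$
\boxed{\,4\eta_A\eta_B>(1-\eta_A)(1-\eta_B)\,D_AD_B\,}. \tag{11}
$$

## IV. Range of the frequency domain network

We evaluate these conditions with the parameters of Ref. [2]: 17.5 dB of insertion loss per user, 350 dark counts per second, and 0.2 dB/km. We take 1 ns windows, so $D=3.5\times10^{-7}$. Both photons of a pair fall in the same window with probability at least $\chi=0.69$ (Methods E), and we use this value. On a symmetric link, $T=\chi\nu\eta^2$ and $a=b\approx\nu\eta$.

Every range condition then takes the form of a lower bound on $y=\chi\eta/D$. The corresponding total channel attenuation is

$$
\alpha=(90.9-20\log_{10}y)\ \text{dB}. \tag{12}
$$

In the usual analysis, the coincidences are described by a depolarized pair of qudits. Its QBER is $(d-1)/(d+s)$, where the ratio of true to accidental coincidences per pair of bins is

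$$
s=\frac{\chi\nu\eta^2}{(\nu\eta+D)^2}\le\frac y4 .
$$

Equality holds at the optimal pump power. The one-way thresholds require $s>9.58$ for qutrits and $s>7.09$ for qubits. Optimal two-way processing requires $s>\varphi$, and entanglement requires $s>1$.

| Dark counts | Analysis | $y$ | $\alpha$ (dB) | Range (km) |
|---|---|---|---|---|
| Attributed to Eve | One-way, $d=3$ [3] | 38.3 | 59.2 | 296 |
| Attributed to Eve | One-way, $d=2$ [3] | 28.4 | 61.8 | 309 |
| Attributed to Eve | Optimal two-way, any $d$ [6,8] | 6.47 | 74.7 | 373 |
| Attributed to Eve | Entanglement limit | 4 | 78.9 | 394 |
| Calibrated | This work, source noise of Ref. [2] | 1 | 90.9 | 454 |
| Calibrated | This work, exact limit | 1/2 | 96.9 | 485 |

**Table I.** Asymptotic ranges from Eq. (12). All rows except the fifth assume perfect pairs and an optimized pump power.

The one-way qubit row is about 3 dB above the estimate of Ref. [2], which uses a different timing model and an error correction inefficiency of 1.2. The differences between rows do not depend on $\chi$, $D$ or the insertion loss. In particular, the gain over optimal two-way processing is $20\log_{10}(8\varphi)=22.2$ dB.

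The fifth row shows that most of the gain needs neither a vanishing pump power nor perfect pairs. It takes $a^2/T=0.05$ and a pair coherence of 0.98. Without dark counts, these values give QBERs of 4.5% in $\mathbb Z$ and 5.5% in $\mathbb X$, close to the measured 4.4% and 5.3% [2]. At $y=1$ the usual sifted QBER is 48.9%, yet the key criterion holds (Methods E).

This does not contradict the need for entanglement [10]. The light entering the receivers is entangled, and the calibration lets the users verify it.

## V. Discussion

The **communication range** of Eq. (11) is the same in every dimension. Any channel of the comb reaches it with two of its bins, and Theorem 2 shows that more bins do not extend it.

For **network design**, only the product $\eta_A\eta_B$ matters at high loss, provided the pairs are perfectly coherent. The source can then be placed anywhere between two users. In the usual analysis $s<\chi\min(\eta_A,\eta_B)/D$, which limits each arm to about 217 km even with optimal two-way processing.

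**Photon-number resolution** removes the range limit. For Poissonian dark counts of mean $\mu$, we have $P(\xi=k+1)\le(\mu/m)P(\xi=k)$ for all $k\ge m-1$. Summing over $k$ gives $L\ge m/\mu$. Theorem 1 then yields a key whenever $4m^2\eta_A\eta_B>\mu_A\mu_B$. Every finite loss is therefore tolerated for some finite $m$, and each doubling of $m$ adds 30 km to the guaranteed range. We prove no converse for $m>1$.

The **secure key rate** certified near the limit is extremely small. With threshold detectors, a round passes both filters with probability of order $D_A^2D_B^2$, and long blocks are needed. Like the thresholds of Refs. [7–9], Eq. (11) locates the point where the asymptotic rate vanishes. It does not raise the short-distance rate of Ref. [2], and it is not a finite-key prediction.

The **calibration assumption** is additional to those of Ref. [2], and it is necessary to pass the entanglement limit. It covers only counts generated inside the receiver. Stray light from the fiber belongs to Eve and must be included in $\pi$, where the key criterion still applies. Theorem 2 does not cover other receivers or protocols that keep the settings secret.

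## VI. Conclusions

We have determined the exact loss at which the frequency records of BBM92 stop yielding a key, for calibrated threshold detectors and an untrusted source. The limit is independent of the dimension and is reached by changing only the classical processing.

For the parameters of Ref. [2], whose reported range is 295 km, the asymptotic range becomes about 454 km at the reported source noise and 485 km for an ideal source. How much of this gain can be obtained at useful rates remains open.

## VII. Methods

### A. Certification of the pairs

All measurements commute with the total photon numbers $N_A,N_B$, so we may assume that these are measured first. We assign each round a virtual *label*. If $N_A=N_B=1$, the label is the result $\Phi^\pm$ or $\Psi^\pm$ of a Bell measurement on the two bin qubits. Otherwise it is the pattern $(\mathbf n,\mathbf n')$. The set $\Lambda$ of labels is finite.

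Consider any single-round state, averaged over the public exchange of bins, and let $t$ be its label distribution. By this symmetry, $t$ determines $\pi$. Define $g$ and $V$ by

$$
g=t(\Phi^+)+t(\Phi^-),\qquad gV=t(\Phi^+)-t(\Phi^-).
$$

We claim that

$$
g\le\bar g,\qquad gV\ge\Gamma. \tag{13}
$$

The first inequality holds because $\Phi^\pm$ produce only the patterns $(\mathbf e_l,\mathbf e_l)$.

For the second, we use the extra loss $\kappa$ as a detector decoy [18]. Light reaches the detector in setting $\mathbb X_\sigma$ with the operator $\hat Q_\sigma=1-(1-\kappa)^{\hat n_\sigma}$. The sum $\hat Q_++\hat Q_-$ equals $\kappa$ on one-photon states. It is at least $\kappa(2-\kappa)$ on states with two or more photons, because $n\mapsto1-(1-\kappa)^n$ is increasing and subadditive.

Let $P_{\rm mult}$ be the probability that both users receive light and at least one receives several photons. The bounds above give

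$$
C_{\mathbb X}\ge C_{\mathbb Z}+(1-\kappa)P_{\rm mult}.
$$

The state $\Phi^-$ always gives opposite $\mathbb X$ outcomes, and the states $\Psi^\pm$ always give opposite $\mathbb Z$ outcomes. Hence $t(\Phi^-)\le M_{\mathbb X}$ and $t(\Psi^+)+t(\Psi^-)\le M_{\mathbb Z}$. Therefore

$$
gV=C_{\mathbb Z}-P_{\rm mult}-t(\Psi^+)-t(\Psi^-)-2t(\Phi^-)\ge\Gamma .
$$

### B. Key rate for independent rounds

Suppose that each key round is in the label-diagonal state $\rho_t=\sum_{z\in\Lambda}t(z)|z\rangle\langle z|$, and that Eve holds its purification. Denote a round of type $\Phi^\pm$ by $*$. We tell Eve which rounds are of this type and give her the pattern $(\mathbf n,\mathbf n')$ of every other round. This classical information, written $z$ below, takes at most $\zeta=(m+1)^4+1$ values.

In a $*$ round, both photons are in the same uniformly random bin $l$. Eve holds a pure state $\psi_l$, and the overlap of $\psi_0$ and $\psi_1$ is $V$.

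Let $N_0=P(i|\mathbf 0)P'(j|\mathbf 0)$, which does not depend on $i,j$. The filters output $(i,j)$ with probability $N_0p_{ij}$. Write $N_0W_i(z)$ for the joint probability of $z$ and the output $(i,i)$. Then $W_0(*)=W_1(*)=gS/2$.

Given $*$ and the output $(i,i)$, Eve's state is $(w_+\psi_i+w_-\psi_{1-i})/S$. These two qubit states have Bloch vectors $(\pm\sqrt{1-V^2}\,\Delta/S,\,0,\,V)$. Their root fidelity $f$ therefore satisfies

$$
f^2=1-(1-V^2)\frac{\Delta^2}{S^2}=\frac{4G^2+V^2\Delta^2}{S^2}.
$$

Set $\omega_*=f^2gS/2$, and $\omega_z=\sqrt{W_0(z)W_1(z)}$ for $z\ne*$. The $*$ rounds remove weight $g/2$ from each pattern $(\mathbf e_l,\mathbf e_l)$, so

$$
\sum_z\omega_z=\sum_{\mathbf n,\mathbf n'}\pi\sqrt{h_0h_1h'_0h'_1}-gG\Big(1-\frac{2G}S\Big)+\frac{(gV)^2\Delta^2}{2gS}\ \ge\ \mathcal A. \tag{14}
$$

The inequality follows from Eq. (13), $\Gamma>0$ and $2G\le S$.

Let $K,K'$ be the block bits, set to a fixed symbol if either user rejects. We also tell Eve whether $K=K'$. Consider a sequence of labels whose two halves each contain $k_z$ copies of every $z$. It occurs together with $K=K'=0$ with probability

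$$
N_0^{2\ell}\prod_z[W_0(z)W_1(z)]^{k_z},
$$

and with the same probability together with $K=K'=1$.

Eve's two conditional states have root fidelity $f^{2k_*}$. By the Fuchs–van de Graaf inequality [19], she guesses $K$ with probability at most

$$
\tfrac12\Big(1+\sqrt{1-f^{4k_*}}\Big)\le1-\tfrac14f^{4k_*}.
$$

Her conditional entropy is at least her min-entropy, and hence at least $f^{4k_*}/4$ bits. All other events contribute nonnegative entropy. With $E$ denoting all of Eve's information,

$$
H(K|E)\ge\frac{N_0^{2\ell}}2\sum_{\mathbf k}\bigg[\binom{\ell}{\mathbf k}\prod_z\omega_z^{k_z}\bigg]^2
\ge\frac{(N_0\mathcal A)^{2\ell}}{2(\ell+1)^\zeta}.
$$

The last step uses Cauchy–Schwarz over at most $(\ell+1)^\zeta$ vectors $\mathbf k$, the multinomial theorem and Eq. (14).

Put $\mathcal C=\sqrt{p_{00}p_{11}}$. A block is accepted without error with probability $2(N_0\mathcal C)^{2\ell}$, and with an error with probability $2(N_0\mathcal B)^{2\ell}$. The binary entropy of $\epsilon$ is at most $\epsilon\log_2(e/\epsilon)$. The Devetak–Winter rate [20] per block therefore obeys

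$$
H(K|E)-H(K|K')\ge N_0^{2\ell}\left[\frac{\mathcal A^{2\ell}}{2(\ell+1)^\zeta}-2\mathcal B^{2\ell}\log_2\!\Big(e+e\,(\mathcal C/\mathcal B)^{2\ell}\Big)\right]. \tag{15}
$$

The logarithm grows at most linearly in $\ell$. If $\mathcal A>\mathcal B$, the bound is thus positive for some finite $\ell$. We fix this $\ell$. By continuity, a positive rate holds uniformly for all $t$ close enough to label distributions compatible with the nominal statistics.

### C. General attacks

Let Eve prepare an arbitrary state of $N$ rounds. Imagine measuring the rounds in sequence, with the actual measurement on test rounds and the label measurement on key rounds. Let $\bar\rho$ be the average of the single-round states conditioned on the past, symmetrized by the exchange of bins.

The role of each round is chosen independently of its conditional state. Azuma's inequality then shows that the test frequencies and the key-round label frequencies are both within any fixed tolerance of those of $\bar\rho$, except with probability $e^{-\Omega(N)}$. Equation (13) applies to $\bar\rho$. Thus, apart from an event of exponentially small probability, passing the test places the empirical label distribution in the set $\mathcal T$ on which Methods B gives a uniform positive rate.

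Condition on the number $n$ of key rounds, which is of order $N$ except with exponentially small probability. A random $Z\otimes Z$ on each round with $N_A=N_B=1$ does not change the joint state of the records and Eve. Together with the public exchange $X\otimes X$, it dephases that round in the Bell basis [16].

After the random permutation, the subnormalized state of the key rounds on passing the test is therefore diagonal in the labels and uniform on each type class. Eve's systems and the public data form an extension of this state. Remove the exponentially small weight outside $\mathcal T$, and call the remainder $\rho$. A type class $t$ has probability at least $(n+1)^{-|\Lambda|}$ under $t^{\otimes n}$, so

$$
\rho\le(n+1)^{|\Lambda|}\sum_{t\in\mathcal T}p(t)\,\rho_t^{\otimes n}, \tag{16}
$$

for a distribution $p$ on at most $(n+1)^{|\Lambda|}$ types.

For each $\rho_t^{\otimes n}$, apply the asymptotic equipartition property [21] with smoothing $2^{-\sqrt n}$. The smooth min-entropy of the block bits is at least $(n/2\ell)H(K|E)-O(n^{3/4})$, uniformly in $t$.

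We now use two facts from the postselection technique [22].

- Purifying the mixture in Eq. (16) requires only an extra register that stores $t$. Giving it to Eve lowers the smooth min-entropy by at most $2|\Lambda|\log_2(n+1)$.
- If $\rho\le\gamma\sigma$, any extension of $\rho$, multiplied by $1/\gamma$, results from a trace-nonincreasing operation on a system purifying $\sigma$. The secrecy error therefore grows by at most the factor $\gamma=(n+1)^{|\Lambda|}$.

Privacy amplification thus gives a positive rate with vanishing secrecy error. The error correction leakage is fixed just above its nominal value, and verification ensures correctness. The honest source passes with probability tending to one. This proves the key criterion. ∎

### D. Proof of Theorem 2

**The attack.** Eve sends a Poisson number of intact pairs, with mean $T$ per bin. Independently, she sends Poisson numbers of unpaired photons to each bin, with means $a$ for Alice and $b$ for Bob. This is the honest state, because the surviving photon of a broken pair is maximally mixed.

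In the $\mathbb Z\mathbb Z$ rounds, all bins and rounds are independent, so consider one bin. Eve keeps $U=(U_A,U_B)$, the indicators that she sent at least one unpaired photon to each user. Their means are $u_A=1-e^{-a}$ and $u_B=1-e^{-b}$. The clicks $c_A,c_B\in\{0,1\}$ satisfy

$$
q_A:=P(c_A=0)=e^{-T}(1-u_A)(1-D_A),\qquad P(c_A=c_B=0)=(1+\tau)q_Aq_B,
$$

where $\tau=e^T-1$ and $q_B$ is defined likewise. Put $p_A=1-q_A$, $p_B=1-q_B$ and $\bar p=\sqrt{p_Ap_B}$.

**The estimator.** For positive $\beta_A,\beta_B$ with $\beta_A\beta_B=\tau$, define

$$
F=\beta_A\Big(\frac{U_A}{u_A}-1\Big)+\beta_B\Big(\frac{U_B}{u_B}-1\Big),\qquad
\phi(x)=x^2+(\beta_A+\beta_B)x-1 .
$$

The two terms of $F$ are independent and have mean zero. Their variances are $s_A=\beta_A^2/(e^a-1)$ and $s_B=\beta_B^2/(e^b-1)$. Choose $\beta_A/\beta_B$ so that

$$
s_Ap_B=s_Bp_A=\bar s\,\bar p,\qquad \bar s=\frac{\tau}{\sqrt{(e^a-1)(e^b-1)}} .
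$$

The event $c_A=0$ forces $U_A=0$ and is independent of $U_B$. It follows that

$$
\mathbb E\,\phi(F)=s_A+s_B-1,\qquad \mathbb E[\phi(F)|c_A=0]=s_B-1-\tau,
$$

and that $\phi(F)=-1$ when $c_A=c_B=0$. Write $\mathbb E[\,\cdot\,;c_Ac_B]$ for the expectation restricted to a click pattern. Inclusion–exclusion gives

$$
\begin{aligned}
\mathbb E[\phi(F);00]&=-(1+\tau)q_Aq_B,\\
\mathbb E[\phi(F);01]&=q_A[s_B-(1+\tau)p_B],\\
\mathbb E[\phi(F);10]&=q_B[s_A-(1+\tau)p_A],\\
\mathbb E[\phi(F);11]&=s_Ap_B+s_Bp_A+\tau-(1+\tau)p_Ap_B .
\end{aligned} \tag{17}
$$

We show that all four are nonpositive. It suffices to treat the last, whose nonpositivity implies that of the middle two.

Let $\delta=\sqrt{D_AD_B}$. Equation (10), convexity of the exponential, and Cauchy–Schwarz on its power series give

$$
\tau\le\frac\delta2\big(e^{\sqrt{ab}}-1\big)\le\frac\delta2\sqrt{(e^a-1)(e^b-1)},
$$

so $\bar s\le\delta/2$. Let $v=\sqrt{(1-D_A)(1-D_B)u_Au_B}$. Since $p_A\ge D_A+(1-D_A)u_A$, and likewise for Bob, Cauchy–Schwarz gives $\bar p\ge\delta+v$. Since $q_A,q_B\ge1/2$, we also have

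$$
\tau=\frac{\bar s\,v}{\sqrt{(1-u_A)(1-D_A)(1-u_B)(1-D_B)}}\le\frac{\bar s\,v}{\sqrt{q_Aq_B}}\le\delta v .
$$

Therefore

$$
-\mathbb E[\phi(F);11]=(1+\tau)\bar p^2-2\bar s\bar p-\tau\ge\bar p(\bar p-\delta)-\tau\ge\delta v-\tau\ge0 .
$$

**The auxiliary variable.** Let $j_-<0<j_+$ be the roots of $\phi$. By Eq. (17) and Jensen's inequality, $\mathbb E[F|c_Ac_B]$ lies in $[j_-,j_+]$. We can thus generate a variable $J\in\{j_-,j_+\}$ from $(c_A,c_B)$ with the same conditional mean as $F$. Since $\phi(J)=0$,

$$
\mathbb E[F|c_Ac_B]=\mathbb E[J|c_Ac_B],\qquad \mathbb E[F^2|c_Ac_B]\le\mathbb E[J^2|c_Ac_B]. \tag{18}
$$

The clicks are independent given $J$. To see this, let $j$ be one root and $j'$ the other. For any event $\mathcal E$ determined by the clicks, $P(J=j,\mathcal E)=\mathbb E[F-j';\mathcal E]/(j-j')$. Conditional independence is therefore equivalent to

$$
(-j')(-\beta_A-\beta_B-j')(1+\tau)=(\beta_A+j')(\beta_B+j').
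$$

The left side equals $-j'j(1+\tau)=1+\tau$. The right side equals $\tau+\phi(j')+1=1+\tau$, as required.

**Eve is less noisy than $J$.** Keep the channels from $(c_A,c_B)$ to $U$ and to $J$ fixed, and vary their input distribution along a line. The second derivatives of $H(U)$ and $H(J)$, in nats, are minus the Fisher informations $\mathcal I_U$ and $\mathcal I_J$. Let a dot denote the derivative along the line. The Cramér–Rao inequality and Eq. (18) give

$$
\mathcal I_U\ge\frac{(\dot{\mathbb E}F)^2}{\operatorname{Var}F}\ge\frac{(\dot{\mathbb E}J)^2}{\operatorname{Var}J}=\mathcal I_J ,
$$

where the last equality holds because $J$ is binary. Thus $H(U)-H(J)$ is concave in the input distribution. Jensen's inequality then gives $I(R;U)\ge I(R;J)$ for every input distribution and every variable $R$ that is independent of the channel outputs given the input [23].

**No key.** Let a protocol use $n$ bins in total, with transcript $\Pi$ and outputs $K_A,K_B$. Replacing $J_k$ by $U_k$ one position at a time gives

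$$
I(K_A;U^n|\Pi)-I(K_A;J^n|\Pi)=\sum_k\big[I(K_A;U_k|R_k)-I(K_A;J_k|R_k)\big]\ge0,
$$

with $R_k=(\Pi,U^{<k},J^{>k})$. Each term is nonnegative because conditioning on $R_k$ changes only the input distribution at position $k$.

The users' data are independent given $J^n$. Each public message depends only on its sender's data and on earlier messages, so they remain independent given $(J^n,\Pi)$. Hence

$$
H(K_A|U^n,\Pi)\le H(K_A|J^n,\Pi)=H(K_A|J^n,\Pi,K_B)\le H(K_A|K_B).
$$

By Fano's inequality, keys that agree with probability tending to one have zero secret rate. ∎

### E. Evaluation of the range

**Timing.** Ref. [2] fits the delay between the two photons with a Voigt profile. We read its parameters as a Gaussian standard deviation $\sigma=123.2$ ps and a Lorentzian half-width $\gamma=99.3$ ps, which reproduces the reported width of 410 ps.

Two photons with delay $x$ share a window of length $\Delta t$ with probability $\max(0,1-|x|/\Delta t)$. Averaging over the Lorentzian, and bounding the effect of the Gaussian by its mean absolute value, gives

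$$
\chi\ge\frac2\pi\left[\arctan\frac{\Delta t}\gamma-\frac{\gamma}{2\Delta t}\ln\Big(1+\frac{\Delta t^2}{\gamma^2}\Big)\right]-\sqrt{\frac2\pi}\,\frac\sigma{\Delta t}.
$$

For $\Delta t=1$ ns, the right side is $0.791-0.098>0.69$.

**Finite pump power.** Take a symmetric link with $m=1$. Let each pair be $\Phi^+$ with probability $(1+V_0)/2$ and $\Phi^-$ otherwise. Put $r=a^2/T$, so that $a/D=ry$ and $T/D^2=ry^2$. Equation (4) gives

$$
\bar g=2(T+a^2),\qquad \Gamma=2(TV_0-a^2),\qquad \bar V:=\frac{\Gamma}{\bar g}=\frac{V_0-r}{1+r}.
$$

Here and below, we neglect relative corrections of order $D$ to these parameters.

Both $\pi$ and $h_i$ factorize over the bins. Define

$$
\Omega(x,x')=(1+ryx)(1+ryx')+ry^2xx'.
$$

In units of the vacuum probability, $\mathcal B=\Omega(1,\theta)^2$ and

$$
\mathcal A=\Omega(\sqrt\theta,\sqrt\theta)^2+ry^2(1+r)(1-\theta)^2\left[1-(1-\bar V^2)\frac{(1+\theta)^2}{1+\theta^2}\right].
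$$

Since $\Omega(1,\theta)-\Omega(\sqrt\theta,\sqrt\theta)=ry(1-\sqrt\theta)^2$, the key criterion holds for $\theta$ close to 1 whenever $\bar V>0$ and

$$
y(1+r)(2\bar V^2-1)>\tfrac12\big[(1+ry)^2+ry^2\big]. \tag{19}
$$

For $r=0.05$, $V_0=0.98$ and $y=1$, this reads $0.597>0.576$, which gives the fifth row of Table I.

## References

[1] C. H. Bennett, G. Brassard and N. D. Mermin, Phys. Rev. Lett. **68**, 557 (1992).

[2] G. C. Crisan *et al.*, "Multi-dimensional frequency-bin entanglement-based quantum key distribution network," arXiv:2507.00972 (2025).

[3] N. J. Cerf, M. Bourennane, A. Karlsson and N. Gisin, Phys. Rev. Lett. **88**, 127902 (2002).

[4] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993).

[5] H. F. Chau, Phys. Rev. A **66**, 060302 (2002); IEEE Trans. Inf. Theory **51**, 1451 (2005).

[6] J. Bae and A. Acín, Phys. Rev. A **75**, 012334 (2007).

[7] S. Sun, D. Bhatti and D. Elkouss, "Existence of bound secrecy in quantum key distribution," arXiv:2611.37185 (2026).

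[8] A. Mishra and A. Senthilkumar, "Exact limits of classical key distillation for Bell-diagonal states," arXiv:2612.06566 (2026).

[9] Z. Shi, X. Ling, Q. Gu, Z. Du and X. Ma, "Tight error tolerance thresholds for quantum key distribution," arXiv:2612.15380 (2026).

[10] M. Curty, M. Lewenstein and N. Lütkenhaus, Phys. Rev. Lett. **92**, 217903 (2004).

[11] S. Pirandola, "Fundamental limits on QBER and distance in quantum key distribution," arXiv:2602.22319 (2026).

[12] J.-C. Boileau, J. Batuwantudawe and R. Laflamme, "Higher security thresholds for quantum key distribution by improved analysis of dark counts," arXiv:quant-ph/0502140 (2005).

[13] A. Gohari, O. Günlü and G. Kramer, "Coding for positive rate in the source model key agreement problem," arXiv:1709.05174 (2017).

[14] A. Gohari and V. Anantharam, IEEE Trans. Inf. Theory **56**, 3973 (2010).

[15] J. Pauwels, N. Gisin and R. Renner, "Bipartite bound information exists," arXiv:2607.25838 (2026).

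[16] B. Kraus, N. Gisin and R. Renner, Phys. Rev. Lett. **95**, 080501 (2005).

[17] S. P. Neumann *et al.*, Phys. Rev. A **104**, 022406 (2021).

[18] T. Moroder, M. Curty and N. Lütkenhaus, New J. Phys. **11**, 045008 (2009).

[19] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).

[20] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[21] M. Tomamichel, R. Colbeck and R. Renner, IEEE Trans. Inf. Theory **55**, 5840 (2009).

[22] M. Christandl, R. König and R. Renner, Phys. Rev. Lett. **102**, 020504 (2009).

[23] M. van Dijk, IEEE Trans. Inf. Theory **43**, 712 (1997).
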